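\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newenvironment{prf}{\begin{trivlist}\item[\hskip\labelsep\emph{Proof.}]}
{\hfill$\Box$\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[\hskip\labelsep\emph{Remarks.}]\mbox{}}
{\end{trivlist}}
\newcommand{\DDD}{\hfill$\Diamond$}
\newcommand{\prb}[1]{\mathrm{P}[\,#1\,]}
\newcommand{\ssN}{^{(N)}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\title{Validity and failure of the characteristic time approximation
for networks of LRU caches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
ABSTRACT
\end{center}
We consider networks of caches under the least recently used (LRU) rule, in
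which a request missed by one cache is passed to the next. The characteristic
time approximation replaces each cache by a fixed timer. It is known to be
asymptotically exact for one large cache, and we settle whether this extends
to networks. It does for feed-forward routing with independent stationary
requests. It also does for two caches with Poisson requests, if the equations
for the timers have only one solution and that solution is finite. In general
it does not. We construct a ring of three caches with Poisson requests whose
equations have a unique solution, but whose steady state oscillates. There a
hit probability predicted to be near $0$ is near $1$, and the load on the
servers exceeds the prediction by an arbitrarily large factor.

\bigskip
\noindent\textit{MSC2020 Subject Classifications:} 60K35, 60F10, 68M20

\section{Introduction.}

\subsection{Definitions.}

Let $V$ be a finite set of caches and let $N$ be a positive integer. Cache $v$
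has room for $C_v=\lfloor c_vN\rfloor$ items, where $c_v>0$ is fixed. The
requests for an item form a stationary simple point process on $\mathbb R$,
whose points are marked with \emph{routes}, that is, with sequences of distinct
caches. The set of items and the laws of these processes depend on $N$.
Different items are independent, and the total request rate is finite. For each
item there is an ordering of $V$ which all of its routes respect. If one
ordering works for all items, the network is \emph{feed-forward}.

A request \emph{arrives} at the first cache of its route. If the item is stored
there, the request \emph{hits} and is served. Otherwise it \emph{misses} and
arrives, at the same instant, at the next cache of the route. A request which
misses all its caches goes to a server. Each cache $v$ stores the $C_v$
distinct items which arrived at $v$ most recently. This is the LRU, or
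move-to-front, rule with a copy left in every cache visited. The network runs
on the whole time axis.

As an illustration, take two caches of size $2$ and the single route $(1,2)$,
and list each cache starting from its newest item. Requests for $c$, $a$, $b$
produce
\[ (ab,\,ab)\ \to\ (ca,\,ca)\ \to\ (ac,\,ca)\ \to\ (ba,\,bc). \]
Cache $2$ drops $a$ in the last step, because the request for $a$ was served by
cache $1$ and never reached it.

Let $U_v(s,t)$ be the number of distinct items which arrive at $v$ during
$(s,t)$. The length of the past which $v$ remembers at time $t$ is
\[ T\ssN_v(t)=\inf\{u>0\mid U_v(t-u,t)\ge C_v\}. \]
The LRU rule gives the following at once.

\begin{prp}\label{p:rule}
Suppose that an item arrives at $v$ at time $t$, and let $s<t$.
\begin{enumerate}
\item If $U_v(s,t)\le C_v$ and the item arrived at $v$ during $(s,t)$, it hits.
\item If $U_v(s,t)\ge C_v$ and the item did not arrive at $v$ during $(s,t)$,
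it misses. \DDD
\end{enumerate}
\end{prp}

For $T=(T_v)\in[0,\infty]^V$, the \emph{time-to-live (TTL) network} with timers
$T$ is driven by the same requests, with the following rule. An arrival at $v$
at time $t$ hits if and only if the same item arrived at $v$ during
$(t-T_v,t)$. This is well defined, by induction along the ordering of each item.
In the TTL network the items are independent.

\subsection{Motivation.}

The characteristic time approximation, also called the TTL or Che
approximation, replaces the LRU network by a TTL network. The timers are chosen
so that the mean number of items in each cache equals its capacity. For one
cache, Fagin \cite{Fagin} proved that this is asymptotically exact for i.i.d.\
requests. The method was found again by Che, Tung and Wang \cite{Che}, and was
further justified by Fricker, Robert and Roberts \cite{FRR}. Jiang, Nain and
Towsley \cite{JNT} proved exactness for one cache with independent stationary
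ergodic requests. They left the extension to networks of caches open.

Networks are a principal application of the method. Its combination with the
fixed point scheme of \cite{RKT} for general topologies was proposed in
\cite{FRR}, and it is applied to interconnected caches in \cite{GLM,LT}. TTL
networks themselves have been analysed exactly \cite{BGSC,FNNT}. We know of no
earlier theorem which links the two kinds of network in the steady state. The
closest results concern the stream of misses of one large cache \cite{JK}, the
ergodicity of finite networks \cite{RMK}, and limits over finite time intervals
for a cache made of several LRU lists \cite{GVH}. Our answer is as follows.

\begin{thm}[Theorem~\ref{t:main}]
Under the assumptions of Section~\ref{s:main}, the approximation is exact as
$N\to\infty$ for feed-forward networks. It is exact for two caches with Poisson
requests when the timers are uniquely determined and finite. For three caches
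with Poisson requests it can fail even in that case, and the error in a hit
probability can be arbitrarily close to $1$. \DDD
\end{thm}

The counterexample is the main point of the paper. It works as follows. Cache
$1$ is almost filled by very popular items $\sA$ with route $(1,2)$. Items $\sB$
have route $(2,3,1)$. When a few of them reach cache $1$, it overflows, and a
flood of $\sA$-items wipes out cache $2$. Requests for $\sB$ then pass to cache
$3$, which keeps these items for a long time and so shields cache $1$. The flood
stops. Now cache $2$ serves the requests for $\sB$ and hides them from cache
$3$, as in the illustration above. In due course cache $3$ forgets $\sB$, and the
next flood begins. The equations for the timers describe instead a constant
moderate flow of $\sA$-items into cache $2$.

It is known from other mean field models that a unique fixed point need not
describe the steady state \cite{BL}. An oscillating solution of the limiting
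dynamics does not by itself disprove the approximation, since the stationary
laws could still concentrate at the fixed point. We therefore work at finite $N$
and show that it is exponentially easier to enter the oscillation than to leave
it. Comparisons of this kind are due to Freidlin and Wentzell \cite{FW}.

For the positive results we use a device known for a single list. A random
boundary is replaced by its deterministic limit, and the items which can tell
the two apart are shown to be few. See Hattori and Hattori \cite[Section~3]{HH}
for the move-to-front particle system, and \cite{JNT} for one cache.

Section~\ref{s:main} contains the precise statement, and Section~\ref{s:proof}
proves its three parts in turn.

\section{Main result.}\label{s:main}

\subsection{Assumptions on requests.}

We assume that for $T\in[0,\infty]^V$ and $0<u<\infty$ the limit
\begin{equation}\label{e:K}
K_v(T,u)=\lim_{N\to\infty}\frac1N\sum_i
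\prb{\mbox{item $i$ arrives at $v$ during $(0,u)$ in the TTL network}}
\end{equation}
exists and is finite. We also assume that for all $d,H>0$,
\begin{equation}\label{e:atom}
\lim_{\eta\downarrow0}\,\limsup_{N\to\infty}\frac1N\sum_i
\prb{\mbox{$i$ has requests at $s,t\in[0,H]$ with $|t-s-d|\le\eta$}}=0 .
\end{equation}
The function $K_v(T,\cdot)$ is non-decreasing. It is also concave, since for a
stationary point process the probability of no point in $(-u,0)$ and some point
in $[0,h)$ is non-increasing in $u$.

We call $T\in[0,\infty]^V$ a \emph{solution} if for every $v$
\begin{equation}\label{e:sol}
K_v(T,u)\le c_v\ \mbox{ for }u<T_v,\qquad
K_v(T,u)\ge c_v\ \mbox{ for }u>T_v .
\end{equation}
For $0<T_v<\infty$ this is the usual characteristic time equation
$K_v(T,T_v)=c_v$.

The basic example is that of \emph{Poisson classes}. There are finitely many
classes, and a class of \emph{mass} $m$ has $\lfloor mN\rfloor$ items. The
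requests for each item on each route form independent Poisson processes, whose
rates depend only on the class and the route. The sequence of requests is then
i.i.d., and the ordered contents of the caches form a finite Markov chain. A
\emph{steady state} is any stationary version of this chain. In it the requests
after time $t$ are independent of the history $\cF_t$ up to time $t$.

\begin{rem}
\begin{enumerate}
\item For a Poisson item of total rate $w$, the probability in \eqref{e:atom} is
at most $\min\{1,2\eta Hw^2\}$. The probability in \eqref{e:K} is continuous in
the rates and is at most $\min\{1,wu\}$. So both assumptions hold for Poisson
classes. They also hold for Zipf rates $(N/i)^\alpha$, $i\le N$, divided among
the routes in fixed proportions.
\item For a feed-forward network, \eqref{e:sol} can be solved one cache at a
time. With Poisson classes the hypothesis of Theorem~\ref{t:main}(i) holds as
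soon as each $c_v$ is less than the total mass of the classes with a route
through $v$. Indeed, for finite timers $K_v(T,u)$ increases from $0$ to that
mass. \DDD
\end{enumerate}
\end{rem}

\subsection{Main theorem.}

We say that the approximation with timers $T\in(0,\infty)^V$ is \emph{exact} if
two conditions hold for every $H>0$. First, for every $v$,
\begin{equation}\label{e:exact}
\lim_{N\to\infty}\ \sup_{|t|\le H}|T\ssN_v(t)-T_v|=0\quad\mbox{in probability.}
\end{equation}
Second, the number of items which have a request in $[-H,H]$ that is served at
different places in the two networks is $o(N)$ in probability.

\begin{thm}\label{t:main}
\mbox{}
\begin{enumerate}
\item[(i)] Let the network be feed-forward, and assume \eqref{e:K} and
\eqref{e:atom}. Let $T\in(0,\infty)^V$ be a solution with $c_v<\sup_uK_v(T,u)$
for all $v$. Then $T$ is the only solution, and the approximation is exact.
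\item[(ii)] Consider two caches with Poisson classes. If there is only one
solution, and it is finite, then the approximation is exact.
\item[(iii)] For every $\gamma>0$ there is a network of three caches with five
Poisson classes, each with a single route along the ring $1\to2\to3\to1$, with
the following properties. There is only one solution $T$, and it lies in
$(0,\infty)^3$. For any choice of steady states:
\begin{enumerate}
\item[(a)] one class has hit probability at most $\gamma$ in the TTL network,
and at least $1-\gamma$ in the LRU network for all large $N$;
\item[(b)] for all large $N$, the mean rate of requests to the servers in the
LRU network is at least $1/\gamma$ times that in the TTL network;
\item[(c)] no subsequence of $T\ssN_2(0)$ converges in probability to a
constant. \DDD
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For Poisson classes, exactness and the Cauchy--Schwarz inequality show
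that the fraction of the requests of each class served at each cache converges
to its TTL value.
\item Uniqueness in (ii) is not automatic. Take two classes of mass $1$ and rate
$1$, with routes $(1,2)$ and $(2,1)$, and let $c_1=c_2=c$. Then $(x,x)$ is a
solution if $1+(x-1)e^{-x}=c$. This has two roots when $1<c<1+e^{-2}$.
\item In computations the streams of misses are often replaced by Poisson
processes. We make no such simplification. The error in (iii) comes from the use
of constant timers alone.
\item By (ii), three is the least number of caches for which (iii) is possible.
The parameters of the example are widely separated, and we make no claim about
how common the failure is in practice. \DDD
\end{enumerate}
\end{rem}

\section{Proof of Theorem~\ref{t:main}.}\label{s:proof}

\subsection{Case of feed-forward routing.}

\begin{lem}\label{l:compare}
Assume \eqref{e:atom} and let $T\in(0,\infty)^V$. Let $V'\subset V$ contain
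every cache which precedes one of its members on some route, and suppose that
\eqref{e:exact} holds for all $v\in V'$ and all $H$. Then the number of items
with a request in $[-H,H]$ which hits some cache of $V'$ in only one of the two
networks is $o(N)$ in probability. \DDD
\end{lem}

\begin{prf}
Put $\theta=1+\max_vT_v$ and $H'=H+|V|\theta$, and let $\eta>0$ be smaller than
$1$ and than all $T_v$. With probability tending to $1$ we have
$|T\ssN_v(t)-T_v|<\eta$ for all $v\in V'$ and $|t|\le H'$. Assume this. Call an
item ambiguous if two of its requests in $[-H',H']$ are at a distance within
$\eta$ of some $T_v$.

Take an item which is not ambiguous, and list $V'$ as $v_1,v_2,\ldots$ in its
ordering. We show by induction that its hits at $v_j$ during $[-H'+j\theta,H']$
are the same in both networks. By the induction hypothesis, its arrivals at
$v_j$ agree during $[-H'+(j-1)\theta,H']$. Consider an arrival at time
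$t\ge-H'+j\theta$. Either the previous arrival is later than $t-T_{v_j}+\eta$,
or there is none in $[t-T_{v_j}-\eta,t)$. By Proposition~\ref{p:rule}, the first
case is a hit in both networks and the second is a miss in both.

Thus only ambiguous items are counted. The lemma follows from \eqref{e:atom} and
Markov's inequality on letting $\eta\downarrow0$.
\end{prf}

Number the caches in the common ordering. We prove \eqref{e:exact} by induction
on $v$. Apply Lemma~\ref{l:compare} with $V'=\{1,\ldots,v-1\}$. For fixed $s<t$,
it shows that $U_v(s,t)$ differs by $o(N)$ from the same count in the TTL
network. The latter is a sum of independent indicators, so its variance is at
most its mean. Hence
\[ U_v(s,t)/N\to K_v(T,t-s)\quad\mbox{in probability.} \]
A non-decreasing concave function is strictly increasing until it reaches its
supremum. Therefore $K_v(T,T_v-h)<c_v<K_v(T,T_v+h)$ for small $h>0$. Every open
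interval of length $T_v-2h$ lies in some $(kh,kh+T_v-h)$ with $k\in\mathbb Z$.
Every interval of length $T_v+2h$ contains some $(kh,kh+T_v+h)$. Finitely many
$k$ suffice for a bounded range of times. So
$\sup_{|t|\le H}|T\ssN_v(t)-T_v|\le2h$ with probability tending to $1$.

This proves \eqref{e:exact}, and Lemma~\ref{l:compare} with $V'=V$ gives
exactness. Since $K_v(T,u)$ depends only on $T_1,\ldots,T_{v-1}$ and $u$, the
strict inequalities above also give uniqueness by induction. This proves (i).

\subsection{Case of two caches.}

Write $v'$ for the cache other than $v$. An item which uses the route $(v',v)$
does not use $(v,v')$. Its arrivals at $v'$ are therefore just its requests which
start at $v'$, in both networks. It follows that $K_v(T,u)$ depends on $T$ only
through $x=T_{v'}$, and we write it as $K_v(x,u)$. It is non-increasing in
$x\in[0,\infty]$. It is continuous in $x$, because the times between requests are
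exponential. Put
\[ \Phi^+_v(T)=\inf\{u>0\mid K_v(T_{v'},u)>c_v\},\qquad
\Phi^-_v(T)=\inf\{u>0\mid K_v(T_{v'},u)\ge c_v\}. \]
The maps $\Phi^\pm$ preserve the order of $[0,\infty]^2$, and their fixed points
are solutions.

Let $\overline T_v$ be the infimum of those $u$ for which
$\prb{\sup_{|t|\le H}T\ssN_v(t)\le u}\to1$ for every $H$. Let $\underline T_v$ be
the supremum of those $u$ for which $\prb{\inf_{|t|\le H}T\ssN_v(t)\ge u}\to1$
for every $H$.

Let $u>\Phi^+_v(\overline T)$. Then $K_v(x,u)>c_v$ for some $x>\overline T_{v'}$,
or for $x=\infty$ if $\overline T_{v'}=\infty$. By Proposition~\ref{p:rule}, with
probability tending to $1$, the arrivals at $v$ in a given bounded interval
include those of the TTL network with $T_{v'}=x$. The law of large numbers and
the grid used above give $\overline T_v\le u$. Thus
$\overline T\le\Phi^+(\overline T)$.

Similarly, if $0<u<\Phi^-_v(\underline T)$, then $K_v(x,u)<c_v$ for some
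$x<\underline T_{v'}$, or for $x=0$ if $\underline T_{v'}=0$. The inclusion of
arrivals is now reversed, and we get $\underline T\ge\Phi^-(\underline T)$.

By Tarski's theorem \cite{Tarski}, an order preserving map $\Phi$ of a complete
lattice has a fixed point above any $z$ with $z\le\Phi(z)$, and one below any $z$
with $z\ge\Phi(z)$. So the unique solution $T$ satisfies
$T\le\underline T\le\overline T\le T$, which is \eqref{e:exact}. Also $T_v>0$,
since $K_v(T,u)\to0$ as $u\downarrow0$. Lemma~\ref{l:compare} with $V'=V$
completes the proof of (ii).

\subsection{Case of three caches: the equations.}

The example has three parameters, chosen in this order: a large integer $S$, a
small $\eps>0$, and a large $w$. After that $N\to\infty$. Put
\[ L=S^2,\qquad \sigma=e^{-2S},\qquad \delta=\sigma/100,\qquad \rho=S^{-1/2}. \]
We always assume $\eps\le\delta$. The classes are
\[
\begin{array}{c|c|c|l}
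\mbox{class}&\mbox{route}&\mbox{rate per item}&\mbox{mass}\\ \hline
\sA&(1,2)&w&m_A=e^w/\sqrt w\\
\sB&(2,3,1)&1&1\\
\sD_1&(1)&1&\eps\\
\sD_2&(2)&\rho&m_2=4/(e^{-\rho S}-e^{-\rho(S+1)})\\
\sD_3&(3)&1&m_3=(L+1)e^{L+1}
\end{array}
\]
and the capacities are
\[ c_1=m_A+\sigma,\qquad c_2=m_2(1-e^{-\rho S})+3,\qquad c_3=m_3(1-e^{-L})+2 . \]
These choices give
\begin{equation}\label{e:margin}
m_2(1-e^{-\rho(S+1)})=c_2+1,\qquad m_3(1-e^{-L-1})>c_3+1 .
\end{equation}

The \emph{gap} of a request is the time since the previous request for the same
item. For a Poisson process of rate $1$, let $y(x,\ell)$ be the probability that
an interval of length $\ell$ contains no point with gap at least $x$. Put $y=1$
if $\ell\le0$ or $x=\infty$. Then $y$ is non-decreasing in $x$. It is Lipschitz
in $x$ with constant $\ell$, since the mean number of points in the interval with
gap between $x$ and $x'$ is $\ell|e^{-x}-e^{-x'}|$. The points with gap at least
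$x$ which have no other such point in the preceding $\ell$ units of time have
intensity
\begin{equation}\label{e:nu}
\nu(x,\ell)=-\frac{\partial y}{\partial\ell}(x,\ell)=e^{-x}y(x,\ell-x).
\end{equation}
The last equality holds because the process on $(-x,0)$ is independent of the
process before $-x$.

In the TTL network, the arrivals of a $\sB$-item at cache $1$ have intensity
$\nu(T_2,T_3)$ and are at least $T_3$ apart. Hence
\begin{align}
K_1(T,u)&=m_A(1-e^{-wu})+\eps(1-e^{-u})+u\,\nu(T_2,T_3),\qquad u\le T_3,
\label{e:K1}\\
K_2(T,u)&=m_2(1-e^{-\rho u})+(1-e^{-u})+m_A\bigl(1-y(wT_1,wu)\bigr),
\label{e:K2}\\
K_3(T,u)&=m_3(1-e^{-u})+1-y(T_2,u). \label{e:K3}
\end{align}
By \eqref{e:margin}, condition \eqref{e:sol} for $v=2$ says that $T_2=F(T_1)$,
where $F$ is continuous and non-decreasing, with values in $(0,S+1)$. For $v=3$
it says that $T_3=G(T_2)$, where $G$ has values in $(L,L+1)$. For $u\le L+1$, the
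right side of \eqref{e:K3} has slope at least $L+1$ in $u$ and is
$(L+1)$-Lipschitz in $T_2$. So $G$ is $1$-Lipschitz. Put
\[ f(x)=\nu(x,G(x)),\qquad x_1=\log(L/3). \]

\begin{lem}\label{l:f}
For large $S$, we have $f<\sigma/4$ on $[0,1]$, $f$ is increasing on $[1,x_1]$,
and $f>4\sigma$ on $[x_1,S+1]$. \DDD
\end{lem}

\begin{prf}
Let $x\ge1$. Then $\kappa=xe^{-x}$ is at most $1/e$ and decreases with $x$. By
\eqref{e:nu}, $y(x,\ell)=\varphi_\kappa(e^{-x}\ell)$, where $\varphi_\kappa$ is
the unique solution of $\varphi'(a)=-\varphi(a-\kappa)$ for $a>0$ with
$\varphi=1$ on $(-\infty,0]$.

Start from $h=0$ and iterate the map which sends $h$ to
$a\mapsto\exp\int_{\max(a-\kappa,0)}^ah$. The iterates increase. They stay below
$e$, because $\kappa e\le1$. Their limit $h_\kappa$ is a fixed point, satisfies
$1\le h_\kappa\le e$, and is non-decreasing in $\kappa$. The function
$\exp(-\int_0^ah_\kappa)$ solves the equation for $\varphi_\kappa$, so the two
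coincide. Therefore, for $1\le x\le S+1$,
\[ \log f(x)=-x-\int_0^{a(x)}h_{\kappa(x)},\qquad a(x)=e^{-x}(G(x)-x). \]
Here $G(x)-x$ is non-increasing and lies in $[L-S-1,L]$.

On $[1,x_1]$ we have $a\ge2$ and so $a'\le-2$ almost everywhere. For $x<x'$ in
this interval,
\[ \log f(x')-\log f(x)\ge-(x'-x)+a(x)-a(x')>0 . \]
On $[x_1,S+1]$ we have $a\le3$, so $f\ge e^{-S-1-3e}>4\sigma$. On $[0,1]$ we have
$f\le y(1,L-1)\le e^{-(L-1)/e}<\sigma/4$.
\end{prf}

\begin{prp}\label{p:static}
If $S$ is large, and $w$ is large in terms of $S$, there is exactly one solution
$T$. It lies in $(0,\infty)^3$ and satisfies $T_2\le2\log S$ and
$m_Awe^{-wT_1}\le2c_2$. \DDD
\end{prp}

\begin{prf}
Let $T_2=F(T_1)$ and $T_3=G(T_2)$. For $u\le L$, \eqref{e:K1} reads
\begin{equation}\label{e:excess}
K_1(T,u)-c_1=uf(F(T_1))+\eps(1-e^{-u})-\sigma-m_Ae^{-wu}.
\end{equation}
Since $f\le1$, this is negative at $u=1/2$, whatever $T_1$ is.

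Suppose $T_1\ge2$. At $u=S$ the last term of \eqref{e:K2} is at most
$m_Awe^{-2w}S\le1$. Hence $F(T_1)\ge S\ge x_1$. By Lemma~\ref{l:f},
\eqref{e:excess} is then positive for $3/2\le u\le2$.

Let $\Psi(u)$ be the right side of \eqref{e:excess} with $T_1=u$. We have shown
that the solutions correspond to the zeros of $\Psi$ in $(1/2,2)$, and that
$\Psi(1/2)<0<\Psi(2)$. Since $\Psi$ is continuous, a solution exists.

Let $T$ be any solution. From $\Psi(T_1)=0$ we get
$f(T_2)\ge(\sigma-\eps)/2\ge\sigma/4$, so $T_2>1$. The misses of an $\sA$-item at
cache $1$ have intensity $we^{-wT_1}$ and are at least $1/2$ apart. So the last
term of \eqref{e:K2} at $u=T_2$ is at least $m_Awe^{-wT_1}/2$, and it is at most
$c_2$. This is the second bound of the proposition. It gives
$m_Ae^{-wT_1}\le2c_2/w\le\sigma$. Using $\Psi(T_1)=0$ again, we find
$f(T_2)\le4\sigma$, so $T_2<x_1\le2\log S$.

If $u<u'$ were two zeros, then $1<F(u)\le F(u')<x_1$. Lemma~\ref{l:f} would give
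$\Psi(u)<\Psi(u')$, which is impossible.
\end{prf}

\subsection{Case of three caches: the steady state.}

We now study the LRU network in a steady state. We use the following form of
Chernoff's bound. Let $\xi$ be a sum of independent indicators and let
$0\le\alpha<\beta$. Then
\begin{equation}\label{e:chernoff}
\begin{array}{ll}
\prb{\xi\ge\beta N}\le e^{-N(\beta-\alpha)^2/(2\beta)}
&\mbox{if }\mathrm E\,\xi\le\alpha N,\\[2pt]
\prb{\xi\le\alpha N}\le e^{-N(\beta-\alpha)^2/(2\beta)}
&\mbox{if }\mathrm E\,\xi\ge\beta N.
\end{array}
\end{equation}
The number of summands does not appear. This will make our exponents independent
of $w$.

Let $0<\eta\le\delta$, and let $J$ be an interval of length at most $4L$. Let
$\cG_\eta(J)$ be the event that the following hold for all $t\in J$.
\begin{itemize}
\item[(G1)] At most $N$ items of $\sA$ have a request in $J$ with gap at least
$1+\eta$.
\item[(G2)] At most $\eta N$ items of $\sA$ have no request in $(t-1,t)$. At
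least $\eta\sqrt w\,N/2$ of them have a request in $(t-\eta,t)$ with gap at least
$1$.
\item[(G3)] At most $2\eta N$ items of $\sB$ are requested in $[t-\eta,t]$. At
most $\delta N$ of them have no request in $(t-3S,t)$.
\item[(G4)] Fewer than $C_2-2N$ items of $\sD_2$ are requested in $(t-S,t)$, and
at least $C_2$ in $(t-S-1,t)$.
\item[(G5)] Fewer than $C_3-N$ items of $\sD_3$ are requested in $(t-L,t)$, and at
least $C_3$ in $(t-L-1,t)$.
\end{itemize}
This event depends only on the requests, and not on those of $\sD_1$.

\begin{lem}\label{l:good}
There are $b_0>0$ and $w_0$, depending only on $S$ and $\eta$, such that for each
$w\ge w_0$ we have $\eta\sqrt w\ge4c_2$, and $\prb{\cG_\eta(J)}\ge1-e^{-b_0N}$ for
all large $N$. \DDD
\end{lem}

\begin{prf}
Divide the means of the counts by $N$. In (G1) we get at most
$4L\sqrt w\,e^{-w\eta}$. In (G2) we get $w^{-1/2}$ and $\eta\sqrt w$. In (G3) we
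get at most $\eta$ and $e^{-3S}$. In (G4) and (G5) the means are on the correct
side of the thresholds by at least $1-o(1)$, by \eqref{e:margin} and the
definition of $c_2,c_3$.

Each count is monotone in its interval. We may therefore enlarge or shrink the
intervals so that their endpoints lie in $w^{-1}\mathbb Z$. This multiplies the
mean $w^{-1/2}$ by at most $e^2$, and the other means in (G2)--(G5) by factors
which tend to $1$ as $w\to\infty$. The number of intervals now does not depend on
$N$. For each of them, \eqref{e:chernoff} gives an exponent which is bounded
below uniformly in large $w$.
\end{prf}

From now on $w\ge w_0$ whenever $\cG_\eta(J)$ is used. We call an interval
\emph{calm} if at most $N$ distinct items of $\sA$ arrive at cache $2$ during it.
We say that cache $2$ is \emph{cleared} at time $s$ if it then holds at most
$2\delta N$ items of $\sB$.

\begin{lem}\label{l:switch}
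On $\cG_\eta(J)$ the following hold for large $N$.
\begin{enumerate}
\item[(a)] Let $[s-\eta,s]\subset J$. Suppose that at least $(\sigma+2\eta)N$
distinct items outside $\sA$ arrive at cache $1$ during $(s-1,s-\eta)$. Then cache
$2$ is cleared at $s$, and at least $\eta\sqrt w\,N/4$ distinct items of $\sA$
miss cache $2$ during $(s-\eta,s)$.
\item[(b)] Let $I\subset J$ be an interval. Suppose that for each $t\in I$ at most
$(\sigma-\eta)N$ distinct items outside $\sA$ arrive at cache $1$ during
$(t-1-\eta,t)$. Then $I$ is calm.
\item[(c)] Let $t\in J$. If $(t',t)$ is calm and $t-t'\le S$, then $U_2(t',t)<C_2$.
A request for a $\sB$-item at $t$ with gap at least $S+1$ misses cache $2$.
\item[(d)] An arrival at cache $3$ at time $t\in J$ hits if the item arrived there
during $(t-L,t)$. It misses if the item did not arrive there during $(t-L-1,t)$.
\DDD
\end{enumerate}
\end{lem}

\begin{prf}
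We use Proposition~\ref{p:rule} throughout.

(a) For $t\in(s-\eta,s)$, the hypothesis and (G2) give $U_1(t-1,t)\ge C_1$. So all
requests for $\sA$ in $(s-\eta,s)$ with gap at least $1$ miss cache $1$. Thus at
least $\eta\sqrt w\,N/2\ge2C_2$ distinct items of $\sA$ arrive at cache $2$. At
most $C_2$ of them were there at time $s-\eta$, and the others miss. Every
$\sB$-item in cache $2$ at time $s$ was requested after $s-\eta$, and (G3) bounds
their number.

(b) We have $U_1(t-1-\eta,t)\le C_1$ for $t\in I$. So a request for $\sA$ during
$I$ can miss cache $1$ only if its gap is at least $1+\eta$. Apply (G1).

(c) and (d) follow from (G4) and (G5), since $\sB$ has $N$ items.
\end{prf}

Let $X(t,t')$ be $1/N$ times the number of distinct $\sB$-items which arrive at
cache $1$ during $(t,t')$. Let $Z(u,s)$ be the set of $\sB$-items which do not
arrive at cache $3$ during $(u,s]$. This set increases with $u$. The next lemma
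shows that, after a clearing, $X$ is controlled for $L$ units of time whatever
cache $2$ does meanwhile.

\begin{lem}\label{l:decay}
On $\cG_\eta(J)$, suppose that $[s,s+L]\subset J$ and that cache $2$ is cleared at
$s$. Let $s\le t<t'\le s+L$. Let $Y(u)$ be $1/N$ times the number of items of
$Z(u,s)$ whose first request after $s$ falls in $(t,t')$. Then
\begin{equation}\label{e:sandwich}
Y(t-L-1)-2\delta\le X(t,t')\le Y(t'-L)+2\delta .
\end{equation}
In particular,
\begin{equation}\label{e:crude}
X(s+3S,s+L)\le3\delta .
\end{equation}
\DDD
\end{lem}

\begin{prf}
Discard the at most $2\delta N$ items of $\sB$ which are in cache $2$ at time $s$.
For any other item of $\sB$, the first request after $s$ arrives at cache $3$. If
this request falls in $(t,t')$ and the item belongs to $Z(t-L-1,s)$, it misses
cache $3$ by Lemma~\ref{l:switch}(d). This gives the lower bound.

Conversely, suppose that such an item misses cache $3$ at a time $r\in(t,t')$.
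Then it did not arrive there during $(t'-L,r)$. Since $t'-L\le s$, the request at
$r$ is its first after $s$, and the item belongs to $Z(t'-L,s)$. This gives the
upper bound, and \eqref{e:crude} follows from (G3).
\end{prf}

Let $R(s)$ be the event that $(s,s+L-10)$ is calm. We show that such an interval
is followed by a flood, and then by another calm interval of the same length.

\begin{prp}\label{p:cycle}
For large $S$ there is $b>0$, depending only on $S$, with the following property.
Let $\eps\le\delta$, $w\ge w_0(S,\delta)$ and $s\in\mathbb R$, and let $N$ be
large. Outside an event of probability at most $e^{-bN}$, $R(s)$ implies that
\begin{enumerate}
\item at least $\delta\sqrt w\,N/4\ge C_2$ distinct items of $\sA$ miss cache $2$
during $(s+L+2,s+L+3)$;
\item $R(s+k)$ holds for some integer $k\in[L,L+3S]$. \DDD
\end{enumerate}
\end{prp}

\begin{prf}
Take $s=0$ and assume $R(0)$ and $\cG_\delta([0,3L])$. We shall discard five more
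events by \eqref{e:chernoff}. Each has an exponent depending only on $S$.

\emph{Step 1: the flood.}
Call a $\sB$-item regular up to $t$ if it is requested in $(0,1)$ and has no
request in $[1,t)$ with gap at least $S$. For $t\le L$ this has probability at
least $1-e^{-1}-Le^{-S}\ge1/2$. If $t\le L-10$, then by Lemma~\ref{l:switch}(c)
all requests for such an item in $[1,t)$ hit cache $2$.

Consider the items which are regular up to $L+1-S$, have no request in
$[L+1-S,L+2]$, and have a request in $(L+2,L+5/2)$. The probability of this is at
least $\frac12e^{-S-1}(1-e^{-1/2})\ge3\sigma$. So we may assume that there are at
least $2\sigma N$ such items. For each of them, the first request after $L+2$ has
gap at least $S+1$ and misses cache $2$. It also misses cache $3$, where the item
has not arrived since time $1$. Thus $X(L+2,L+5/2)\ge2\sigma$.
Lemma~\ref{l:switch}(a) gives the first assertion, and shows that cache $2$ is
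cleared at $s_1=L+3$.

\emph{Step 2: the items forgotten by cache $3$.}
Put $Z=Z(S,s_1)$, $Z'=Z(L/2,s_1)$ and $z=|Z|/N$. An item which is regular up to
$L-10$ and has no request in $[L-10,s_1]$ belongs to $Z$. The probability of this
is at least $e^{-13}/2$, so we may assume $z\ge e^{-14}$.

An item of $Z'\setminus Z$ misses cache $2$ during $(S,L/2]$. By
Lemma~\ref{l:switch}(c), it has a request there with gap at least $S$. The
probability of such a request is at most $Le^{-S}$, so we may assume
$|Z'\setminus Z|\le2Le^{-S}N$. Hence
\begin{equation}\label{e:z}
e^{-14}\le z\le1,\qquad |Z'|\le2zN .
\end{equation}

\emph{Step 3: the end of the flood.}
Define the integer $r$ by
\[ 10\sigma\le ze^{-(r-1)}<10e\sigma , \]
and put $s_2=s_1+r$. By \eqref{e:z}, $S\le r\le2S$. The sets $Z,Z'$, the integer
$r$ and the event \eqref{e:z} are $\cF_{s_1}$-measurable. We apply
\eqref{e:chernoff} conditionally on $\cF_{s_1}$.

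The number of items of $Z$ whose first request after $s_1$ falls in
$(s_2-1,s_2-1/2)$ has conditional mean at least $10(1-e^{-1/2})\sigma N>3.9\sigma N$.
We may assume that it is at least $3\sigma N$. Since $Z\subset Z(r+1,s_1)$, the
lower bound in \eqref{e:sandwich} gives $X(s_2-1,s_2-1/2)\ge3\sigma-2\delta$. By
Lemma~\ref{l:switch}(a), cache $2$ is cleared at $s_2$.

The number of items of $Z'$ with no request in $(s_1,s_2+8]$ has conditional mean
at most $2ze^{-r-8}N\le20e^{-8}\sigma N<0.7\delta N$. We may assume that it is at
most $\delta N$. Since $Z(3+L/3,s_1)\subset Z'$, the upper bound in
\eqref{e:sandwich} gives $X(s_2+8,s_1+L/3)\le3\delta$. By \eqref{e:crude} we also
have $X(s_2+3S,s_2+L)\le3\delta$. The two intervals overlap, so
\[ X(s_2+8,s_2+L)\le6\delta . \]
The class $\sD_1$ has at most $\delta N$ items, and $7\delta\le\sigma-\delta$. By
Lemma~\ref{l:switch}(b), $(s_2+10,s_2+L)$ is calm. This is $R(k)$ with
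$k=L+r+13$.
\end{prf}

It remains to show that the network enters this cycle. For this we use the small
class $\sD_1$. Prescribing its requests costs little, and is enough to prevent
cache $1$ from hovering at the point of overflow.

With $b$ as in Proposition~\ref{p:cycle}, fix $\eta$ and $\eps$ so that $1/\eta$
is an integer and
\begin{equation}\label{e:eps}
\eps=12\eta\le\delta,\qquad \eps L\bigl(5+3\log(2/\eta)\bigr)\le b/5 .
\end{equation}
This is possible because $b$ depends on neither $\eps$ nor $w$. Let $w$ exceed
$w_0(S,\delta)$ and $w_0(S,\eta)$.

\begin{prp}\label{p:entry}
For large $N$, almost surely,
\[ \prb{R(s)\mbox{ holds for some }s\in\eta\mathbb Z\cap[0,4L]\mid\cF_0}
\ge e^{-bN/4}. \]
\DDD
\end{prp}

\begin{prf}
Go through the times $t\in\eta\mathbb Z\cap[2L,5L)$ in increasing order. Call $t$
a \emph{push} if $X(t-1,t)\ge\sigma-5\eta$ and there is no push in $(t-1,t)$.
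There are at most $3L$ pushes. Let $E$ be the event that every item of $\sD_1$ is
requested in $(t,t+\eta)$ for every push $t$, and that $\sD_1$ has no request in
$(0,5L]$ outside these intervals.

Condition on $\cF_0$ and on all requests of the other classes. Whether $t$ is a
push is then determined by the requests of $\sD_1$ before $t$. Let $p_t$ be the
conditional probability, given also those requests, that $\sD_1$ behaves as
prescribed on $(t,t+\eta]$. With $n=\lfloor\eps N\rfloor$, it equals
$(1-e^{-\eta})^n$ at a push and $e^{-\eta n}$ otherwise. By \eqref{e:eps}, the
product over $t\in\eta\mathbb Z\cap[0,5L)$ always satisfies
\[ \prod_tp_t\ge\bigl(e^{-5L}(\eta/2)^{3L}\bigr)^{\eps N}\ge e^{-bN/5}. \]
Successive conditioning shows that $1_E/\prod_tp_t$ has mean $1$. So the
conditional probability of $E$ is at least $e^{-bN/5}$. The event
$\cG=\cG_\eta([2L-1,5L])$ depends only on the requests of the other classes after
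time $0$. By Lemma~\ref{l:good}, $\prb{E\cap\cG\mid\cF_0}\ge e^{-bN/4}$ for large
$N$. We now argue on $E\cap\cG$.

Let $t\le4L-1$ be a push. By (G3), at least $(\sigma-9\eta)N$ distinct $\sB$-items
arrive at cache $1$ during $(t-1+2\eta,t+\eta)$. So do all items of $\sD_1$. By
Lemma~\ref{l:switch}(a), cache $2$ is cleared at $t+2\eta$. Then \eqref{e:crude}
shows that
\begin{equation}\label{e:nopush}
\mbox{there is no push in }[t+3S+2,\ t+L].
\end{equation}

We claim that there is $p\in\eta\mathbb Z\cap[2L,3L+3S+2]$ with no push in
$(p,p+L]$. If $(2L,3L]$ contains no push, take $p=2L$. Otherwise let $t$ be a push
in it, and let $p$ be the last push in $[t,t+3S+2]$. Apply \eqref{e:nopush} to $t$
and to $p$. There is no push in $(p,t+L]$ or in $[p+3S+2,p+L]$. These intervals
overlap because $L>6S+4$, and the claim follows.

Let $t'\in(p+10,p+L)$, and let $t$ be the point of $\eta\mathbb Z$ with
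$t\le t'<t+\eta$. There is no push in $(t-1,t]$, so $X(t-1,t)<\sigma-5\eta$. By
(G3), $X(t'-1-\eta,t')\le\sigma-\eta$. No item of $\sD_1$ is requested in
$(t'-1-\eta,t')$. By Lemma~\ref{l:switch}(b), $(p+10,p+L)$ is calm, so $R(p+10)$
holds.
\end{prf}

We can now finish the proof of (iii). Fix $H>0$ and put
$M=\lceil e^{bN/2}\rceil$. Divide $[-5LM,0]$ into $M$ blocks of length $5L$, and
apply Proposition~\ref{p:entry} to the blocks in turn. The event in that
proposition is determined by the end of its block. So the probability that $R(s)$
fails for all $s\in\eta\mathbb Z\cap[-5LM,0]$ is at most $(1-e^{-bN/4})^M$, which
tends to $0$. The exceptional events of Proposition~\ref{p:cycle}, for
$s\in\eta\mathbb Z\cap[-5LM,H]$, have total probability $O(Me^{-bN})$, which also
tends to $0$.

Hence, with probability tending to $1$, there are times $\tau_0<\tau_1<\cdots$
which start at or before $0$ and continue past $H$, with increments in
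$[L,L+3S]$, such that $R(\tau_j)$ and the first assertion of
Proposition~\ref{p:cycle} hold for each $\tau_j\le H$. At least $H/(L+3S)-1$ of
them lie in $[0,H]$. For $\tau_j+S<t<\tau_j+L-10$ the interval $(t-S,t)$ is calm.
For $\tau_j+L+3\le t\le\tau_j+L+4$ we have $T\ssN_2(t)\le2$.

Let $\Lambda\ssN$ be the mean rate of requests to the servers. Average over
$t\in[0,H]$ and use stationarity. Letting $N\to\infty$ and then $H\to\infty$, we
obtain
\begin{align}
\liminf_{N\to\infty}\prb{(-S,0)\mbox{ is calm}}
&\ge\frac{L-S-10}{L+3S}\ge1-\frac5S, \label{e:f1}\\
\liminf_{N\to\infty}\prb{T\ssN_2(0)\le2}&\ge\frac1{L+3S}, \label{e:f2}\\
\liminf_{N\to\infty}\frac{\Lambda\ssN}N&\ge\frac{\delta\sqrt w}{4(L+3S)} .
\label{e:f3}
\end{align}

By \eqref{e:f1}, Lemma~\ref{l:good} and Lemma~\ref{l:switch}(c), the event
$U_2(-S,0)<C_2$ has probability at least $1-5/S-o(1)$. On this event
$T\ssN_2(0)\ge S$. Together with \eqref{e:f2}, this proves (c).

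On the same event, cache $2$ holds every item of $\sD_2$ which was requested
during $(-S,0)$. For Poisson requests, the hit probability of an item is the
stationary probability that it is stored. So the hit probability of $\sD_2$ is at
least $1-5/S-e^{-\sqrt S}-o(1)$. In the TTL network it is
$1-e^{-\rho T_2}\le2S^{-1/2}\log S$, by Proposition~\ref{p:static}. Taking $S$
large gives (a).

Finally, Proposition~\ref{p:static} bounds the rate of requests to the servers in
the TTL network by $(2c_2+2+m_2+m_3)N$. This bound does not depend on $w$, which
is chosen last. By \eqref{e:f3}, taking $w$ large gives (b). Theorem~\ref{t:main}
is proved.

\end{document}
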